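\documentclass[intlimits]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\calA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\begin{document}

\title[H\"older Continuity under Muckenhoupt Conditions]{H\"older Continuity and Harnack's Inequality under Muckenhoupt Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
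We prove H\"older continuity and Harnack's inequality for weak solutions of the $p(x)$-Laplace equation, assuming only that the exponent satisfies the Muckenhoupt condition locally. This is a special case of a theorem for generalized Orlicz growth, which also contains the weighted $p$-Laplacian and the double phase model. We also answer a question of Adamadze, Balci and Diening. For integrands with indices $p^-\le p^+$, the boundedness of the maximal operator guarantees locally bounded minimizers if and only if $(n-2)p^+\le(n-1)p^-$, and continuous minimizers if and only if $p^-=p^+$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\RR^n$ be open, $n\ge2$, and let $1<p^-\le p(x)\le p^+<\infty$. We study the equation
\begin{equation}\label{eq:pde}
-\divergence\big(\abs{\nabla u}^{p(x)-2}\nabla u\big)=-\divergence\big(\abs{G}^{p(x)-2}G\big)\qquad\text{in }\Omega
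\end{equation}
and, more generally, local minimizers of
\begin{equation}\label{eq:energy}
\mathcal F(v)=\int_\Omega\varphi(x,\abs{\nabla v})\,dx .
\end{equation}
Our first aim is to prove H\"older continuity and Harnack's inequality for \eqref{eq:pde} with $G=0$ under a Muckenhoupt condition on $p$. Our second aim is to decide how much regularity for \eqref{eq:energy} follows from the boundedness of the Hardy--Littlewood maximal operator $M$ on $L^\varphi$.

Zhikov's examples \cite{Zhi} show that some condition on $p$ is needed. For $\log$-H\"older continuous exponents, H\"older continuity of solutions is due to Alkhutov \cite{Alk} and to Fan and Zhao \cite{FZ}. Continuity and Harnack-type estimates are also known for slightly weaker moduli of continuity, see \cite{SY} and the references there. The $\log$-H\"older theory was carried over to generalized Orlicz growth in \cite{HHT,HHL}. A parallel theory, which begins with \cite{FKS,Mod}, treats $\varphi(x,t)=\omega(x)t^p$ with a Muckenhoupt weight $\omega\in A_p$. A weighted higher integrability result for generalized Orlicz growth is proved in \cite{HL}.

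A natural common hypothesis is the Muckenhoupt condition
\begin{equation}\label{eq:A}
[\varphi]_{\calA}:=\sup_Q\frac{\norm{\one_Q}_\varphi\norm{\one_Q}_{\varphi^*}}{\abs Q}<\infty .
\end{equation}
For variable exponents it is written $p\in\calA$, and it admits discontinuous exponents, such as those of Lerner \cite{Ler}. For the double phase model, Adamadze, Diening, Kopaliani and Ok \cite{ADKO} deduced H\"older continuity from \eqref{eq:A}, and Tran and Nguyen \cite{TN} added a Harnack inequality. Multi-phase energies with Muckenhoupt coefficients are treated in \cite{NT}.

The work closest to ours is that of Adamadze, Balci and Diening \cite{ABD}. They assume that $p$ is defined on $\RR^n$ and satisfies both $p\in\calA$ and Nekvinda's decay condition. They prove higher integrability of $\nabla u$ for \eqref{eq:pde}, and local boundedness of $u$ if $G=0$. They leave H\"older continuity open. They also ask whether, for general $\varphi$, the boundedness of $M$ on $L^\varphi(\RR^n)$ guarantees that minimizers are locally bounded or continuous.

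We settle both problems. Theorem~\ref{thm:px} shows that if $p\in\calA$ holds locally and $G=0$, then solutions are locally H\"older continuous, and non-negative solutions satisfy
\[
\sup_Qu\le c\,\big(\inf_Qu+\ell(Q)\abs Q^\epsilon\big)
\]
on small cubes $Q$ of side length $\ell(Q)$. The two regularity results of \cite{ABD} also hold without the decay condition. The hypothesis $p\in\calA$ cannot be relaxed to its consequence $1/p\in\mathrm{BMO}^{\log}$, see Proposition~\ref{pro:bmo}.

For general $\varphi$ with indices $1<p^-\le p^+<\infty$, Theorem~\ref{thm:question} shows that the boundedness of $M$ guarantees
\begin{align*}
&\text{local boundedness}&&\text{if and only if}\quad(n-2)p^+\le(n-1)p^-,\\
&\text{continuity}&&\text{if and only if}\quad p^-=p^+.
\end{align*}
In particular, \eqref{eq:A} cannot be the hypothesis of a general regularity theory. The reason is that \eqref{eq:A} tests $\varphi$ on each cube at a single level $t$, the one with $\int_Q\varphi(x,t)\,dx=1$, while the relevant gradients may be much smaller. We therefore impose the same inequality at the lower levels too, down to a threshold $a\ge0$. This one condition yields higher integrability, local boundedness, H\"older continuity and Harnack's inequality. It covers Muckenhoupt weights, the double phase model with \eqref{eq:A}, exponents $p\in\calA$, and their sums.

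Let us compare our method with that of \cite{ABD}. As there and in \cite{ADKO}, the basic tool is a generalized Jensen inequality. In \cite{ABD} its improved form rests on the left-openness theory of \cite{Die,DHHR}, and this is where the decay condition enters. We obtain it instead from a local reverse H\"older inequality for $\varphi^*$. The improved inequality then gives the shrinking of level sets that is needed to pass from boundedness to continuity.

Section~\ref{sec:spaces} introduces our condition and proves the Jensen inequalities. Section~\ref{sec:poincare} derives two Poincar\'e inequalities, and Section~\ref{sec:regularity} contains the regularity results. Section~\ref{sec:M} answers the question on the maximal operator.

\section{On the Muckenhoupt Condition}\label{sec:spaces}

Throughout, $\varphi(x,t)$ is measurable in $x$, convex in $t\ge0$, zero at $t=0$ and positive for $t>0$. It has indices $1<p^-\le p^+<\infty$, which means that
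\begin{equation}\label{eq:indices}
\lambda^{p^-}\varphi(x,t)\le\varphi(x,\lambda t)\le\lambda^{p^+}\varphi(x,t)\qquad\text{for }\lambda\ge1 .
\end{equation}
This is the same as $p^-\le t\varphi'(x,t)/\varphi(x,t)\le p^+$. The conjugate function $\varphi^*(x,\tau)=\sup_t(t\tau-\varphi(x,t))$ satisfies \eqref{eq:indices} with the conjugate indices. We assume that $\varphi(\cdot,1)$ and $\varphi^*(\cdot,1)$ are locally integrable. We write $\varphi(f)$ for $x\mapsto\varphi(x,\abs{f(x)})$. The space $L^\varphi$ carries the norm $\norm f_\varphi=\inf\{\lambda>0:\int\varphi(f/\lambda)\le1\}$. As usual, $W^{1,\varphi}$ consists of the functions in $L^\varphi$ with gradient in $L^\varphi$, and $W^{1,\varphi}_0=W^{1,1}_0\cap W^{1,\varphi}$.

Cubes are open and parallel to the axes, and $\lambda Q$ denotes the concentric dilate of $Q$. We put
\[
\mean f_Q=\fint_Qf,\qquad M_Qf=\fint_Q\abs f,\qquad M_Q\varphi(t)=\fint_Q\varphi(x,t)\,dx,\qquad w_t(E)=\int_E\varphi(x,t)\,dx .
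\]
The level $t_Q$ is defined by $w_{t_Q}(Q)=1$, that is, $t_Q=1/\norm{\one_Q}_\varphi$. Suprema and infima of functions are essential ones.

\begin{definition}\label{def:A}
Let $Q_0\Subset\Omega$ be a cube, $a\ge0$ and $K\ge1$. We write $\varphi\in\calA(Q_0,a,K)$ if $w_a(Q_0)\le1$ and
\begin{equation}\label{eq:J}
w_t(Q)\le K\int_Q\varphi(f)
\end{equation}
for all cubes $Q\subset Q_0$, all $t\in[a,t_Q]$ and all $f$ with $M_Qf\ge t$.
\end{definition}

By the norm conjugate formula \cite[Corollary~2.7.5]{DHHR}, the case $t=t_Q$ of \eqref{eq:J} is the bound \eqref{eq:A} on $Q$, up to the value of the constant. So the definition requires this bound uniformly for the multiples $\lambda\varphi$ with $1\le\lambda\le1/w_a(Q)$. All of these have the same minimizers as $\varphi$.

\begin{example}\label{exa:models}
In the following cases $\varphi\in\calA(Q_0,a,K)$, provided that $w_a(Q_0)\le1$.
\begin{enumerate}
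\item Let $\varphi(x,t)=\omega(x)\psi(x,t)$ with $\omega\in A_{p^-}$. Assume that $\sup_Q\psi(\cdot,t)\le c\inf_Q\psi(\cdot,t)$ for $a\le t\le t_Q$. The function $F=(2\abs f/t)\one_{\{\abs f\ge t/2\}}$ satisfies $M_QF\ge1$ and $\psi(f)\ge F^{p^-}\psi(\cdot,t/2)$. Hence \eqref{eq:J} follows from $\int_Q\omega\le c\int_QF^{p^-}\omega$. This includes $\omega(x)t^p$ with $a=0$. For $\omega=1$ and $a=1$ it includes the $\log$-H\"older type conditions (A0) and (A1) used in \cite{HHL}.
\item Let $\varphi(x,t)=\frac1pt^p+\frac1q\omega(x)t^q$ with $1<p<q$ satisfy \eqref{eq:A}. By \cite[Theorem~2.5]{ADKO}, $\int_Q\varphi(x,M_Qf)\,dx\le c\int_Q\varphi(f)$ whenever $\int_Q\varphi(f)\le1$. If $\int_Q\varphi(f)>1$, then \eqref{eq:J} is trivial. So we may take $a=0$.
\item Let $\varphi$ be a finite sum of integrands in $\calA(Q_0,a,K)$. Adding integrands lowers $t_Q$, so we can add the inequalities \eqref{eq:J}.
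\end{enumerate}
\end{example}

For a variable exponent let $\norm\cdot_{p(\cdot)}$ be the norm that belongs to $t^{p(x)}$, and set
\[
[p]_{\calA(Q_0)}:=\sup_{Q\subset Q_0}\frac{\norm{\one_Q}_{p(\cdot)}\norm{\one_Q}_{p'(\cdot)}}{\abs Q}.
\]
Here the top level controls the lower ones. A related comparison of levels appears in \cite[Lemma~5.7.16]{DHHR}.

\begin{theorem}\label{thm:pA}
Let $\varphi(x,t)=t^{p(x)}$, $\abs{Q_0}\le1$ and $[p]_{\calA(Q_0)}<\infty$. Put
\[
s_0=\min\Big\{p^--1,\frac1{p^+-1}\Big\},\qquad\epsilon=\frac{s_0}{p^+}.
\]
Then $\varphi\in\calA(Q_0,\abs{Q_0}^\epsilon,K)$, where $K$ depends only on $p^\pm$ and $[p]_{\calA(Q_0)}$.
\end{theorem}

\begin{proof}
Let $Q\subset Q_0$ and $N=1/\abs Q\ge1$. Since $\fint_Qt_Q^{p(x)}\,dx=N$, we have $t_Q=N^{1/m}$ for some $m\in[p^-,p^+]$. By assumption $\norm{\one_Q}_{p'(\cdot)}\le[p]_{\calA(Q_0)}N^{-1/m'}$. Put $X(x)=N^{p(x)/m-1}$, so that $N^{p'(x)/m'-1}=X^{-1/(p(x)-1)}$. The two statements about norms give
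\[
\fint_QX\,dx=1,\qquad\fint_QX^{-1/(p(x)-1)}\,dx\le C_0,
\]
where $C_0$ depends only on $p^-$ and $[p]_{\calA(Q_0)}$.

Every $t\in[\abs{Q_0}^\epsilon,t_Q]$ has the form $t=N^{s/m}$ with $s\in[-s_0,1]$. For $\tau=N^{s/m'}$ we find
\[
t^{p(x)}=t\tau X^s,\qquad\tau^{p'(x)}=t\tau X^{-s/(p(x)-1)}.
\]
Both exponents of $X$ lie in $[-1/(p(x)-1),1]$, so both powers are at most $X+X^{-1/(p(x)-1)}$. With $C_1=1+C_0$ this gives
\[
\fint_Qt^{p(x)}\,dx\le C_1t\tau,\qquad\fint_Q\tau^{p'(x)}\,dx\le C_1t\tau .
\]
If $M_Qf\ge t$, then Young's inequality yields
\[
2C_1t\tau\le\fint_Q2C_1\abs f\tau\,dx\le(2C_1)^{p^+}\fint_Q\abs f^{p(x)}\,dx+C_1t\tau .
\]
Hence \eqref{eq:J} holds with $K=(2C_1)^{p^+}$. Finally, $a=\abs{Q_0}^\epsilon\le1$ implies $w_a(Q_0)\le1$.
\end{proof}

From now until the end of Subsection~\ref{sec:holder} we assume that $\varphi\in\calA(Q_0,a,K)$. All cubes lie in $Q_0$. Constants depend only on $n$, $p^\pm$ and $K$, unless we say otherwise.

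\begin{lemma}[Jensen's inequality]\label{lem:jensen}
Let $L\ge1$ and $a\le t\le M_Qf$. If $w_t(Q)\le L$ or $\int_Q\varphi(f)\le L$, then
\[
w_t(Q)\le c(L)\int_Q\varphi(f).
\]
Moreover, if $t>0$, $t\ge a$ and $w_t(Q)\le L$, then for all measurable $E\subset Q$
\begin{equation}\label{eq:Ainfty}
\frac{\abs E}{\abs Q}\le c(L)\Big(\frac{w_t(E)}{w_t(Q)}\Big)^{1/p^+}.
\end{equation}
\end{lemma}

\begin{proof}
For $t\le t_Q$ the first claim is \eqref{eq:J}. Let $\lambda=t/t_Q>1$. Since $t_Q\ge a$, we may apply \eqref{eq:J} to $f/\lambda$ at the level $t_Q$. This gives $\lambda^{p^-}\le K\int_Q\varphi(f)$. We also have $\lambda^{p^-}\le w_t(Q)\le\lambda^{p^+}$. Thus $\lambda^{p^-}\le KL$ under either hypothesis, and
\[
w_t(Q)\le\lambda^{p^+-p^-}K\int_Q\varphi(f)\le c(L)\int_Q\varphi(f).
\]
The choice $f=t\abs Q\abs E^{-1}\one_E$ gives \eqref{eq:Ainfty}.
\end{proof}

The next lemma is the classical argument of Coifman and Fefferman \cite{CF}. We include the proof because the hypothesis is available only on cubes with large averages.

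\begin{lemma}\label{lem:RH}
Let $0\le g\in L^1(Q)$, $t=M_Qg>0$ and $\beta\in(0,1)$. Suppose that $\abs{P\cap\{g>\beta M_Pg\}}\ge\frac12\abs P$ for every dyadic subcube $P$ of $Q$ with $M_Pg\ge t$. Then $\fint_Qg^{1+\gamma}\le2t^{1+\gamma}$ with $\gamma=2^{-n-2}\beta^2$.
\end{lemma}

\begin{proof}
For $\lambda\ge t$ let $P_i$ be the maximal dyadic subcubes with $M_{P_i}g>\lambda$. They cover $\{g>\lambda\}$ up to a null set, and $M_{P_i}g\le2^n\lambda$. Therefore
\[
\int_{\{g>\lambda\}}g\le2^n\lambda\sum_i\abs{P_i}\le2^{n+1}\lambda\,\abs{\{g>\beta\lambda\}} .
\]
Multiply by $\gamma\lambda^{\gamma-1}$ and integrate over $(t,N)$. With $g_N=\min\{g,N\}$ we get
\[
\int_Qg\,g_N^\gamma-t^{1+\gamma}\abs Q\le2^{n+1}\gamma\beta^{-2}\int_Qg_N^{1+\gamma}\le\frac12\int_Qg\,g_N^\gamma .
\]
Now absorb the right-hand side and let $N\to\infty$.
\end{proof}

\begin{theorem}[Improved Jensen's inequality]\label{thm:improved}
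There is $\theta\in(\frac n{n+1},1)$ such that, whenever $\int_Q\varphi(f)\le1$ and $a\le t\le M_Qf$,
\[
M_Q\varphi(t)\le c\,\Big(\fint_Q\varphi(f)^\theta\Big)^{1/\theta}.
\]
\end{theorem}

\begin{proof}
We may assume that $t>0$. The map $\tau\mapsto\tau^{-1}\fint_Q\varphi^*(x,\tau)\,dx$ is a bijection of $(0,\infty)$. Choose $\tau$ such that $g:=\varphi^*(\cdot,\tau)/\tau$ has mean $t$ on $Q$. A similar test function is used in \cite{ADKO}. In the formula $\varphi(g)=\sup_\sigma(g\sigma-\varphi^*(\cdot,\sigma))$ the values $\sigma\ge\tau$ contribute nothing, so $\varphi(g)\le\tau g$. Young's inequality reads
\begin{equation}\label{eq:young}
2s\tau\le\varphi(x,2s)+\tau g(x).
\end{equation}
In particular,
\begin{equation}\label{eq:star}
s\tau\le\varphi(x,2s)\qquad\text{whenever }g(x)\le s .
\end{equation}
Averaging \eqref{eq:young} with $s=t$ gives $t\tau\le M_Q\varphi(2t)$. By Lemma~\ref{lem:jensen} we have $w_t(Q)\le c$, and so $\int_Q\varphi(g)\le t\tau\abs Q\le c$. Thus Lemma~\ref{lem:jensen} applies to $g$ on every cube $P\subset Q$ with $s:=M_Pg\ge t$. It gives
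\begin{equation}\label{eq:gP}
M_P\varphi(s)\le c\fint_P\varphi(g)\le c\,s\tau .
\end{equation}
Let $\beta\le\frac12$. Where $g\le\beta s$, we have $\beta s\tau\le(2\beta)^{p^-}\varphi(x,s)$ by \eqref{eq:star}. Hence \eqref{eq:gP} and Chebyshev's inequality imply
\[
\abs{P\cap\{g\le\beta s\}}\le c\beta^{p^--1}\abs P\le\tfrac12\abs P
\]
for small $\beta$. By Lemma~\ref{lem:RH}, $\fint_Q(g/t)^{1+\gamma}\le2$ for some $\gamma>0$.

Put $\theta=(1+\gamma)/(1+\gamma p^-)<1$ and $F=4\abs f/t$. We claim that
\begin{equation}\label{eq:pointwise}
F\le1+(g/t)^{1+\gamma}+\big(\varphi(8f)/(t\tau)\big)^\theta .
\end{equation}
Indeed, suppose that $F>1+(g/t)^{1+\gamma}$ at $x$. Then $F_0=F^{1/(1+\gamma)}$ satisfies $F_0\le F$ and $g\le tF_0$. By \eqref{eq:star},
\[
t\tau F_0\le\varphi(x,2tF_0)\le(F_0/F)^{p^-}\varphi(x,8\abs f).
\]
This says that $F^{1/\theta}\le\varphi(8f)/(t\tau)$, and \eqref{eq:pointwise} follows.

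Since $M_QF\ge4$, averaging \eqref{eq:pointwise} gives $t\tau\le(\fint_Q\varphi(8f)^\theta)^{1/\theta}$. We combine this with \eqref{eq:gP} for $P=Q$. By H\"older's inequality we may increase $\theta$, so that $\theta>\frac n{n+1}$.
\end{proof}

\section{Poincar\'e Inequalities}\label{sec:poincare}

We need two inequalities. The first lowers the exponent on the gradient. In the second, the error term is integrated only over the support of the function. This plays the role of the stopping time lemma in \cite[Section~3]{ABD}. As in that paper, we sum over dyadic scales.

\begin{theorem}\label{thm:poincare}
Let $v\in W^{1,1}(Q)$ with $\int_Q\varphi(\nabla v)\le1$, and let $\ell=\ell(Q)$. Then
\begin{equation}\label{eq:P1}
\fint_Q\varphi\Big(\frac{v-\mean v_Q}\ell\Big)\le c\,\Big(\fint_Q\varphi(\nabla v)^\theta\Big)^{1/\theta}+c\,M_Q\varphi(a).
\end{equation}
If $E=Q\cap\{v\ne0\}$ satisfies $\abs E\le\frac12\abs Q$, then
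\begin{equation}\label{eq:P2}
\int_Q\varphi\Big(\frac v\ell\Big)\le c\,\Big(\frac{\abs E}{\abs Q}\Big)^{1/n}\Big(\int_Q\varphi(\nabla v)+w_a(E)\Big).
\end{equation}
\end{theorem}

\begin{proof}
Let $P_k(x)$ be the dyadic subcube of $Q$ with side length $2^{-k}\ell$ that contains $x$, and put $T_k(x)=M_{P_k(x)}(\nabla v)$. Telescoping and the $L^1$-Poincar\'e inequality give, for $m\ge0$ and almost every $x$,
\begin{equation}\label{eq:telescope}
\abs{v(x)-\mean v_{P_m(x)}}\le c\,\ell\sum_{k\ge m}2^{-k}T_k(x).
\end{equation}
We apply Theorem~\ref{thm:improved} on those cubes $P$ of generation $k$ where $T_k\ge a$. Since $1/\theta>1$,
\begin{align*}
\fint_Q\varphi(T_k)&\le M_Q\varphi(a)+c\,2^{-kn}\sum_P\Big(\fint_P\varphi(\nabla v)^\theta\Big)^{1/\theta}\\
&\le M_Q\varphi(a)+c\,2^{kn(1/\theta-1)}\Big(\fint_Q\varphi(\nabla v)^\theta\Big)^{1/\theta}.
\end{align*}
By \eqref{eq:telescope} with $m=0$ and convexity, the left-hand side of \eqref{eq:P1} is at most $c\sum_k2^{-k}\fint_Q\varphi(T_k)$. As $n(1/\theta-1)<1$, this proves \eqref{eq:P1}.

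For \eqref{eq:P2} we may assume that $\abs E>0$. Let $m\ge0$ be maximal with $2^{-mn}\abs Q\ge2\abs E$. Then $v$ vanishes on at least half of $P_m(x)$, so $\abs{\mean v_{P_m(x)}}\le c\,\ell\,2^{-m}T_m(x)$. By \eqref{eq:telescope} and convexity,
\[
\varphi(v/\ell)\le c\,2^{-m}\one_E\sum_{k\ge m}2^{m-k}\varphi(T_k).
\]
Lemma~\ref{lem:jensen}, applied on the cubes where $T_k\ge a$, gives $\int_E\varphi(T_k)\le c\int_Q\varphi(\nabla v)+w_a(E)$. It remains to note that $2^{-m}\le c(\abs E/\abs Q)^{1/n}$.
\end{proof}

\section{Regularity Results}\label{sec:regularity}

A function $u\in W^{1,\varphi}_{\rm loc}(\Omega)$ is a local minimizer of \eqref{eq:energy} if
\[
\int_{\operatorname{supp}v}\varphi(\nabla u)\le\int_{\operatorname{supp}v}\varphi(\nabla u+\nabla v)
\]
for all $v\in W^{1,\varphi}(\Omega)$ with compact support. Let $v=(u-k)_\pm$ with $k\in\RR$, and let $0\le\eta\le1$ be Lipschitz with compact support. We compare $u$ with $\tilde u=u\mp\eta^{p^+}v$. On $\{v>0\}$, convexity and \eqref{eq:indices} give
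\[
\varphi(\nabla\tilde u)\le(1-\eta^{p^+})\varphi(\nabla u)+(p^+)^{p^+}\varphi(v\nabla\eta).
\]
So every local minimizer satisfies the Caccioppoli inequality
\begin{equation}\label{eq:cacc}
\int_\Omega\eta^{p^+}\varphi(\nabla v)\le(p^+)^{p^+}\int_\Omega\varphi(v\nabla\eta).
\end{equation}
This step does not use Definition~\ref{def:A}. In particular, for all $k\in\RR$ and all concentric cubes $P\subsetneq P'\subset Q_0$,
\begin{equation}\label{eq:DG}
\int_P\varphi\big(\nabla(u-k)_\pm\big)\le\Lambda\int_{P'}\varphi\Big(\frac{(u-k)_\pm}{\ell(P')-\ell(P)}\Big).
\end{equation}
Quasiminimizers also satisfy \eqref{eq:DG}, by the usual hole filling argument \cite{Giu}.

In the next three subsections we assume that $u\in W^{1,\varphi}(Q_0)$ and
\begin{equation}\label{eq:small}
\int_{Q_0}\varphi(\nabla u)\le1 .
\end{equation}
Constants may now depend on $\Lambda$ as well.

\begin{remark}\label{rem:small}
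Condition \eqref{eq:small} holds on all small subcubes, so it does not restrict the qualitative statements. One may also replace the bound $1$ by any $L\ge1$, with constants depending on $L$. Indeed, $\varphi/L\in\calA(Q_0,a,c(L))$ by Lemma~\ref{lem:jensen}.
\end{remark}

\subsection{Higher Integrability}

We use the Gehring lemma of Giaquinta and Modica \cite[Chapter~6]{Giu} in the following form. Let $0\le U\in L^1(2Q)$, $0\le H\in L^{1+\sigma}(2Q)$ and $\theta\in(0,1)$. Assume that
\[
\fint_PU\le c_1\Big(\fint_{2P}U^\theta\Big)^{1/\theta}+\fint_{2P}H\qquad\text{whenever }2P\subset2Q .
\]
Then there are $\delta\in(0,\sigma]$ and $c$, depending only on $n,c_1,\theta,\sigma$, such that
\[
\Big(\fint_QU^{1+\delta}\Big)^{\frac1{1+\delta}}\le c\fint_{2Q}U+c\,\Big(\fint_{2Q}H^{1+\delta}\Big)^{\frac1{1+\delta}} .
\]

\begin{theorem}[Higher integrability]\label{thm:higher}
Let $Q_0=2Q$ and $0\le H\in L^{1+\sigma}(2Q)$ with $\sigma>0$. Suppose that
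\begin{equation}\label{eq:caccH}
\int_P\varphi(\nabla u)\le\Lambda\int_{2P}\varphi\Big(\frac{u-\mean u_{2P}}{\ell(P)}\Big)+\int_{2P}H\qquad\text{whenever }2P\subset Q_0 .
\end{equation}
Then there are $\delta\in(0,\sigma]$ and $c$, which also depend on $\sigma$, such that
\[
\Big(\fint_Q\varphi(\nabla u)^{1+\delta}\Big)^{\frac1{1+\delta}}\le c\fint_{2Q}\varphi(\nabla u)+c\,\Big(\fint_{2Q}H^{1+\delta}\Big)^{\frac1{1+\delta}}+c\,M_{2Q}\varphi(a).
\]
In particular, this holds with $H=0$ if $u$ satisfies \eqref{eq:DG}.
\end{theorem}

\begin{proof}
Let $a>0$. By \eqref{eq:Ainfty}, the set $P\cap\{\varphi(\cdot,a)\le\beta M_P\varphi(a)\}$ has measure at most $c\beta^{1/p^+}\abs P$. So Lemma~\ref{lem:RH} gives
\[
\fint_{2Q}\varphi(x,a)^{1+\gamma}\,dx\le2\big(M_{2Q}\varphi(a)\big)^{1+\gamma}
\]
for some $\gamma>0$. For $a=0$ this is trivial. By \eqref{eq:caccH} and \eqref{eq:P1}, the Gehring lemma applies to $U=\varphi(\nabla u)$, with $c(H+\varphi(\cdot,a))$ in place of $H$.
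\end{proof}

\subsection{Local Boundedness}

In this subsection and the next one we assume \eqref{eq:DG}. Note that \eqref{eq:DG} and \eqref{eq:small} are preserved if we replace $u$ by $\pm u+k$.

\begin{theorem}[Local boundedness]\label{thm:bounded}
For $Q\subset Q_0$ define $s_Q\ge a$ by
\[
M_Q\varphi(s_Q)=\fint_Q\varphi\Big(\frac{u-\mean u_Q}{\ell(Q)}\Big)+M_Q\varphi(a).
\]
Then $\norm{u-\mean u_Q}_{L^\infty(\frac12Q)}\le c\,s_Q\,\ell(Q)$.
\end{theorem}

The proof rests on the following De Giorgi lemma. It is important that the level $t$ is not bounded from above.

\begin{lemma}\label{lem:DG}
There is $\nu\in(0,2^{-n-1}]$ with the following property. Let $\ell=\ell(Q)$, $t>0$, $t\ge a$ and $k\in\RR$. If
\[
\int_Q\varphi\Big(\frac{(u-k)_+}\ell\Big)\le w_t(Q)\qquad\text{and}\qquad\abs{Q\cap\{u>k\}}\le\nu\abs Q,
\]
then $u\le k+\frac12t\ell$ in $\frac12Q$.
\end{lemma}

\begin{proof}
By \eqref{eq:P2}, the integral is at most $c\nu^{1/n}\le1$ for small $\nu$. If $t>t_Q$, we may therefore replace $t$ by $t_Q$. So we assume that $w_t(Q)\le1$. Define
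\begin{gather*}
Q^j=\tfrac12(1+2^{-j})Q,\qquad k_j=k+\tfrac12(1-2^{-j})t\ell,\qquad v_j=(u-k_j)_+,\\
y_j=\frac1{w_t(Q)}\int_{Q^j}\varphi(v_j/\ell),\qquad E_j=Q^{j+1}\cap\{v_{j+1}>0\}.
\end{gather*}
Then $y_0\le1$. On $E_j$ we have $v_j/\ell\ge2^{-j-2}t$. Together with \eqref{eq:DG} this gives
\[
w_t(E_j)+\int_{Q^{j+1}}\varphi(\nabla v_{j+1})\le c\,2^{jp^+}y_j\,w_t(Q).
\]
By \eqref{eq:Ainfty} and the hypothesis,
\[
\frac{\abs{E_j}}{\abs Q}\le\min\big\{\nu,\,c\,2^jy_j^{1/p^+}\big\}\le c\,\nu^{1/2}\,2^j\,y_j^{1/(2p^+)} .
\]
In particular $\abs{E_j}\le\frac12\abs{Q^{j+1}}$. We apply \eqref{eq:P2} to $v_{j+1}$ on $Q^{j+1}$ and use $w_a\le w_t$. The result is
\[
y_{j+1}\le c\,\nu^{1/(2n)}\,2^{j(p^++1)}\,y_j^{1+1/(2np^+)} .
\]
Recall from \cite[Lemma~7.1]{Giu} that $y_{j+1}\le CB^jy_j^{1+\delta}$ with $B>1$ implies $y_j\to0$ if $y_0\le C^{-1/\delta}B^{-1/\delta^2}$. This condition holds for small $\nu$, and the claim follows.
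\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Write $s=s_Q$ and $\ell=\ell(Q)$. If $s=0$, then $u$ is constant on $Q$, so let $s>0$. By \eqref{eq:P1} we have $w_s(Q)\le c$. For $N\ge1$ put $k=\mean u_Q+Ns\ell$ and $E=Q\cap\{u>k\}$. Chebyshev's inequality gives $w_s(E)\le w_s(Q)/N$. By \eqref{eq:Ainfty}, $\abs E\le\nu\abs Q$ for a suitable constant $N$. Lemma~\ref{lem:DG} with $t=s$ yields $u\le k+\frac12s\ell$ in $\frac12Q$. The same argument applies to $-u$.
\end{proof}

\subsection{H\"older Continuity and Harnack's Inequality}\label{sec:holder}

\begin{theorem}\label{thm:main}
There is $\alpha\in(0,1)$ such that $u\in C^{0,\alpha}_{\rm loc}(Q_0)$ and
\begin{equation}\label{eq:decay}
\osc_{\sigma Q}u\le c\,\sigma^\alpha\Big(\osc_Qu+a\,\ell(Q)\Big)\qquad\text{for }Q\Subset Q_0,\ 0<\sigma\le1 .
\end{equation}
If $2Q\subset Q_0$ and $u\ge0$ in $2Q$, then
\begin{equation}\label{eq:harnack}
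\sup_Qu\le c\,\Big(\inf_Qu+a\,\ell(Q)\Big).
\end{equation}
\end{theorem}

Both claims follow from the next lemma.

\begin{lemma}[Expansion of positivity]\label{lem:growth}
There is $\mu\in(0,1)$ with the following property. Let $4Q\subset Q_0$, $u\ge0$ in $4Q$ and $k>0$. If $\abs{2Q\cap\{u\ge k\}}\ge4^{-n}\abs{2Q}$, then $u+a\,\ell(Q)\ge\mu k$ in $Q$.
\end{lemma}

\begin{proof}
Let $\ell=\ell(Q)$. For $j\ge0$ put
\[
k_j=2^{-j}k,\qquad t_j=k_j/\ell,\qquad D_j=2Q\cap\{k_{j+1}<u<k_j\},\qquad f_j=\abs{\nabla u}\one_{D_j}.
\]
Call $j$ \emph{bad} if $\abs{2Q\cap\{u\le k_{j+1}\}}>\nu\abs{2Q}$, with $\nu$ from Lemma~\ref{lem:DG}. For bad $j$, the function $\min\{\max\{u,k_{j+1}\},k_j\}$ takes each of its two extreme values on a fixed proportion of $2Q$. The $L^1$-Poincar\'e inequality therefore gives $M_{4Q}f_j\ge\kappa t_j$, with a constant $\kappa\in(0,\frac14]$ that depends only on $n$ and $\nu$.

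Suppose that $j$ is bad and that $\kappa t_j\ge a$. We use Theorem~\ref{thm:improved}, then H\"older's inequality, and then \eqref{eq:DG} for $(u-k_j)_-\le k_j$. This gives
\begin{align*}
\kappa^{p^+}M_{4Q}\varphi(t_j)\le M_{4Q}\varphi(\kappa t_j)
&\le c\,\Big(\frac{\abs{D_j}}{\abs Q}\Big)^{\frac1\theta-1}\fint_{4Q}\varphi(f_j)\\
&\le c\,\Big(\frac{\abs{D_j}}{\abs Q}\Big)^{\frac1\theta-1}M_{4Q}\varphi(t_j).
\end{align*}
Hence $\abs{D_j}\ge c_0\abs{2Q}$ with a constant $c_0>0$.

Put $J=\lceil1/c_0\rceil$ and $\mu=\kappa2^{-J}$. If $\kappa t_J<a$, then $a\ell>\mu k$ and we are done. Otherwise some $j\in\{0,\dots,J\}$ is not bad, because the sets $D_j$ are disjoint. We apply Lemma~\ref{lem:DG} to $-u$ on $2Q$, with $-k_{j+1}$ in place of $k$ and with $t=k_{j+1}/(2\ell)\ge\kappa t_J\ge a$. Its integral hypothesis holds since $u\ge0$. We obtain $u\ge\frac12k_{j+1}\ge\mu k$ in $Q$.
\end{proof}

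\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:bounded}, $u$ is locally bounded. Let $4Q\Subset Q_0$. One of the functions $u-\inf_{4Q}u$ and $\sup_{4Q}u-u$ is at least $\frac12\osc_{4Q}u$ on half of $2Q$. So Lemma~\ref{lem:growth} gives
\[
\osc_Qu\le\Big(1-\frac\mu2\Big)\osc_{4Q}u+a\,\ell(Q).
\]
Iteration yields \eqref{eq:decay} with $4^{-\alpha}=1-\mu/2$, and hence H\"older continuity.

For \eqref{eq:harnack} we follow the scheme of DiBenedetto \cite{DiB}. By a chain of overlapping cubes of side length $\ell(Q)/32$, it suffices to treat the case where $32Q\subset Q_0$ and $u\ge0$ in $32Q$. Write $\ell=\ell(Q)$ and $m_*=\inf_Qu+a\ell$. Let $Q_\rho(y)$ be the cube with center $y\in2Q$ and side length $\rho$, and put $m(y,\rho)=\inf_{Q_\rho(y)}u+a\rho$.

For $\rho<3\ell$, Lemma~\ref{lem:growth} on $Q_{2\rho}(y)$ gives $\mu\,m(y,\rho)\le2\,m(y,2\rho)$. We double $\rho$ until it lies in $[3\ell,6\ell)$, at which point $Q_\rho(y)\supset Q$. With $\beta=\log_2(2/\mu)$ we obtain
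\begin{equation}\label{eq:expand}
m(y,\rho)\le c\,(\ell/\rho)^\beta m_*\qquad\text{for }y\in2Q,\ 0<\rho\le\ell .
\end{equation}
Let $d(x)$ be the distance from $x$ to $\partial(2Q)$ in the maximum norm. Let $y\in2Q$ maximize $d^\beta u$, and put $\rho=d(y)\le\ell$. Then $u\le2^\beta u(y)$ on $Q_\rho(y)$. By \eqref{eq:decay} there is a constant $\sigma\in(0,1)$ such that the oscillation of $u$ on $Q_{\sigma\rho}(y)$ is at most $\frac12(u(y)+a\rho)$. Hence, by \eqref{eq:expand},
\[
u(y)\le2\,m(y,\sigma\rho)+a\rho\le c\,(\ell/\rho)^\beta m_* .
\]
Since $d\ge\ell/2$ on $Q$, we conclude that $\sup_Qu\le(2\rho/\ell)^\beta u(y)\le c\,m_*$.
\end{proof}

For the double phase model we have $a=0$. So \eqref{eq:harnack} gives the Harnack inequality of \cite{TN}, with a constant that depends neither on $\norm u_\infty$ nor on the average of the modulating coefficient.

\subsection{The \texorpdfstring{$p(x)$}{p(x)}-Laplacian}

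Weak solutions $u\in W^{1,p(\cdot)}(\Omega)$ of \eqref{eq:pde} are defined with test functions in $W^{1,p(\cdot)}_0(\Omega)$, as in \cite{ABD}.

\begin{theorem}\label{thm:px}
Let $u$ be a weak solution of \eqref{eq:pde}. Let $Q$ be a cube of side length $\ell$ with
\[
2Q\Subset\Omega,\qquad\abs{2Q}\le1,\qquad[p]_{\calA(2Q)}<\infty,\qquad\int_{2Q}\abs{\nabla u}^{p(x)}\,dx\le1 .
\]
Let $\epsilon$ be as in Theorem~\ref{thm:pA}. The following statements hold with positive constants $c,\alpha,\delta$ that depend only on $n$, $p^\pm$ and $[p]_{\calA(2Q)}$, and in \textup{(a)} also on $\sigma$.
\begin{enumerate}
\item[(a)] If $\abs G^{p(\cdot)}\in L^{1+\sigma}(2Q)$ with $\sigma>0$, then
\begin{align*}
\Big(\fint_Q\abs{\nabla u}^{p(x)(1+\delta)}\Big)^{\frac1{1+\delta}}
&\le c\fint_{2Q}\abs{\nabla u}^{p(x)}\\
&\quad+c\,\Big(\fint_{2Q}\abs G^{p(x)(1+\delta)}\Big)^{\frac1{1+\delta}}+c\,\abs Q^\epsilon .
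\end{align*}
\item[(b)] If $G=0$, then
\[
\norm{u-\mean u_{2Q}}_{L^\infty(Q)}+\ell^\alpha[u]_{C^{0,\alpha}(\frac12Q)}
\le c\,\ell\,\Big(\fint_{2Q}\Big|\frac{u-\mean u_{2Q}}\ell\Big|^{p(x)}+\abs Q^\epsilon\Big)^{1/\mean p_{2Q}} .
\]
\item[(c)] If $G=0$ and $u\ge0$ in $2Q$, then $\sup_Qu\le c\,(\inf_Qu+\ell\abs Q^\epsilon)$.
\end{enumerate}
In particular, if $p\in\calA$ and $G=0$, then every weak solution is locally H\"older continuous.
\end{theorem}

\begin{proof}
Let $\varphi(x,t)=t^{p(x)}$ and $a=\abs{2Q}^\epsilon$. Then $\varphi\in\calA(2Q,a,K)$ by Theorem~\ref{thm:pA}, and $\varphi(\cdot,a)\le a$. The Caccioppoli inequality \cite[Lemma~3.1]{DS} states that \eqref{eq:caccH} holds with $H=c\abs G^{p(\cdot)}$. So (a) follows from Theorem~\ref{thm:higher}.

If $G=0$, then $u$ is a local minimizer for $t^{p(x)}/p(x)$, and hence satisfies \eqref{eq:DG}. Since $p\mapsto s^p$ is convex, we have $s^{\mean p_{2Q}}\le M_{2Q}\varphi(s)$ for all $s>0$. Now (b) and (c) follow from Theorems~\ref{thm:bounded} and~\ref{thm:main}. For the last claim see Remark~\ref{rem:small}.
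\end{proof}

Since $\mean p_{2Q}\ge p^-$, part (b) also sharpens the $L^\infty$ estimate of \cite{ABD}, which has the exponent $1/p^-$ and the error term $1$.

If $p\in\calA$, then $1/p\in\mathrm{BMO}^{\log}$, see \cite[Proposition~4.7.4]{DHHR}. This means that the mean oscillation of $1/p$ on a cube $Q$ is at most $c/\log(e+1/\ell(Q))$. An adaptation of Zhikov's checkerboard \cite{Zhi} shows that this weaker condition is not enough.

\begin{proposition}\label{pro:bmo}
There is an exponent with $\frac32\le p\le\frac52$ and $1/p\in\mathrm{BMO}^{\log}$ for which \eqref{eq:pde} with $G=0$ has a bounded discontinuous weak solution.
\end{proposition}

\begin{proof}
It suffices to treat $n=2$, since we can add dummy variables. Let $h(s)=\log\log(1/\abs s)$ for $0<\abs s\le1/e$, and $h(s)=0$ otherwise. Consider an interval $I$ of small length $r$. If $\operatorname{dist}(I,0)\ge r$, then $\abs{h'}\le1/(r\log(1/r))$ on $I$. Otherwise
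\[
0\le h(s)-h(2r)\le\frac{\log(2r/\abs s)}{\log(1/(2r))}\qquad\text{for }s\in I\setminus\{0\} .
\]
In both cases the mean oscillation of $h$ on $I$ is at most $c/\log(1/r)$. Hence the exponent
\[
p(x)=2+\max\big\{-\tfrac12,\min\{\tfrac12,\,2h(x_2)-2h(x_1)\}\big\}
\]
satisfies $1/p\in\mathrm{BMO}^{\log}$.

Let $\Omega=(-1/e,1/e)^2$ and $\kappa=e^{1/4}<\frac32$. Then $p=\frac52$ on $S=\Omega\cap\{\abs{x_2}<\abs{x_1}^\kappa\}$, and $p=\frac32$ on $S'=\Omega\cap\{\abs{x_1}<\abs{x_2}^\kappa\}$. The function
\[
u_0=\max\big\{-1,\min\{1,x_1\abs{x_2}^{-\kappa}\}\big\}
\]
equals $\pm1$ on the sides $x_1=\pm1/e$. It satisfies $\abs{\nabla u_0}\le c\abs{x_2}^{-\kappa}\one_{S'}$, so it has finite energy. Let $u$ minimize $\int_\Omega\abs{\nabla v}^{p(x)}/p(x)\,dx$ in $\lambda u_0+W_0^{1,p(\cdot)}(\Omega)$. Then $u$ is a weak solution, $\abs u\le\lambda$ by truncation, and $\int_S\abs{\nabla u}^{5/2}\le c\lambda^{3/2}$.

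Suppose that $u$ is continuous at $0$. We integrate along the curves $x_2=s\abs{x_1}^\kappa$ and average over $s\in(-1,1)$. This gives
\[
2\lambda\le c\int_S\abs{\nabla u}\abs{x_1}^{-\kappa}\,dx\le c\,\norm{\nabla u}_{L^{5/2}(S)}\Big(\int_0^{1/e}x_1^{-2\kappa/3}\,dx_1\Big)^{3/5}\le c\,\lambda^{3/5},
\]
which is false for large $\lambda$.
\end{proof}

\section{Regularity via the Maximal Operator}\label{sec:M}

We now drop the assumption of Definition~\ref{def:A} and answer the question at the end of \cite{ABD}. If $M$ is bounded on $L^\varphi(\RR^n)$, then $(M_Qf)\norm{\one_Q}_\varphi\le c\norm f_\varphi$ for all $f$ and $Q$. So \eqref{eq:A} holds, and our local integrability assumptions on $\varphi$ and $\varphi^*$ are automatic.

\begin{theorem}\label{thm:question}
Let $n\ge2$ and $1<p^-\le p^+<\infty$. Consider all $\varphi$ on $\RR^n$ that satisfy \eqref{eq:indices} and for which $M$ is bounded on $L^\varphi(\RR^n)$.
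\begin{enumerate}
\item[(a)] All local minimizers of \eqref{eq:energy} are locally bounded, for all such $\varphi$ and all $\Omega$, if and only if $(n-2)p^+\le(n-1)p^-$.
\item[(b)] All local minimizers of \eqref{eq:energy} are continuous, for all such $\varphi$ and all $\Omega$, if and only if $p^-=p^+$.
\end{enumerate}
\end{theorem}

The condition in (a) can be written as $\frac1{p^-}-\frac1{p^+}\le\frac1{(n-1)p^-}$. Hirsch and Sch\"affner \cite{HS} prove local boundedness under $\frac1{p^-}-\frac1{p^+}\le\frac1{n-1}$ for integrands with $(p^-,p^+)$-growth. That setting excludes degenerate weights, which are allowed here.

\subsection{Sufficiency}

If $p^-=p^+=p$, then $\varphi(x,t)=\omega(x)t^p$, and $\omega\in A_p$ by Muckenhoupt's theorem. Continuity is then known \cite{Mod}. It also follows from Example~\ref{exa:models} and Theorem~\ref{thm:main}.

For (a) we let the cut-off function vary only on well chosen spheres. This idea is due to Bella and Sch\"affner \cite{BS}, and it is also used in \cite{HS}. We combine it with Hedberg's splitting of the Riesz potential \cite{Hed}.

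\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:question}(a)]
Let $B_{2R}\Subset\Omega$ be a ball, which we may center at $0$. In this proof constants may depend on $\varphi$ and $R$.

\emph{Step 1: a gain of integrability.} Let $A$ be the norm of $M$. We use Rubio de Francia's function $\mathcal Rf=\sum_{i\ge0}(2A)^{-i}M^i\abs f$. It satisfies $\abs f\le\mathcal Rf$, $\norm{\mathcal Rf}_\varphi\le2\norm f_\varphi$ and $M\mathcal Rf\le2A\,\mathcal Rf$. So it is an $A_1$ weight. The reverse H\"older inequality \cite{CF} gives $r>1$, independent of $f$, with
\begin{equation}\label{eq:Lr}
\norm f_{L^r(B_{2R})}\le c\int_{B_{2R}}\mathcal Rf\le c\,\norm f_\varphi .
\end{equation}
Our hypothesis says that $n-2\le p^-/(p^+-p^-)\in(0,\infty]$. Since $r>1$, we can choose $\kappa>0$ with $\frac{n-1}r-1<\kappa<\frac{p^-}{p^+-p^-}$. Then
\[
1+\delta:=\Big(1+\frac1\kappa\Big)\frac{p^-}{p^+}>1 .
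\]

\emph{Step 2: good spheres.} Put
\begin{gather*}
R_j=(1+2^{-j})R,\qquad k_j=k_0+1-2^{-j},\qquad v_j=(u-k_j)_+,\\
F_j=\abs{\nabla v_j}\one_{B_{R_j}},\qquad e_j=\norm{F_j}_\varphi .
\end{gather*}
The sequence $e_j$ is non-increasing, and $e_0\to0$ as $k_0\to\infty$. Take $k_0$ so large that $e_0\le1$ and $\abs{B_{2R}\cap\{u>k_0\}}\le\frac12\abs{B_R}$. We may assume that $e_j>0$.

By \eqref{eq:Lr}, the function $s\mapsto\int_{\partial B_s}F_j^r$ has integral at most $c\,e_j^r$. The one-dimensional weak type inequality gives a set $S\subset(R_{j+1},R_j)$ with $\abs S\ge2^{-j-2}R$ on which the maximal function of this function is at most $c\,2^je_j^r$. If $\abs x\in S$, then $\int_{B_\sigma(x)}F_j^r\le c\,2^j\sigma e_j^r$ for all $\sigma>0$. Hence, for $\sigma\le4R$,
\[
\sigma\fint_{B_\sigma(x)}F_j\le c\,2^je_j\,\sigma^{1-(n-1)/r}\le c\,2^je_j\,\sigma^{-\kappa}.
\]
Since $v_j$ vanishes on half of $B_{R_j}$, it is bounded there by a multiple of the Riesz potential $\int F_j(y)\abs{x-y}^{1-n}\,dy$, see \cite[Lemma~7.16]{GT}. For almost every $x$ with $\abs x\in S$ and every $\rho>0$, we obtain
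\[
v_j(x)\le c\sum_{\sigma\in\{4R,2R,R,\dots\}}\sigma\fint_{B_\sigma(x)}F_j\le c\,\rho\,MF_j(x)+c_12^je_j\,\rho^{-\kappa}.
\]
Here we have split the sum at $\sigma=\rho$. Choose $\rho$ such that the last term equals $k_{j+1}-k_j=2^{-j-1}$. Then
\[
v_{j+1}(x)\le c\,(4^je_j)^{1/\kappa}MF_j(x)\qquad\text{for almost every $x$ with }\abs x\in S .
\]

\emph{Step 3: iteration.} Let $\eta(x)=\abs{S\cap(\abs x,\infty)}/\abs S$. Then $\eta=1$ on $B_{R_{j+1}}$, $\eta=0$ outside $B_{R_j}$, and $\abs{\nabla\eta}\le c\,2^j\one_S(\abs x)$. By Step 2 and the boundedness of $M$, there is a constant $B>1$ with
\[
\norm{v_{j+1}\nabla\eta}_\varphi\le c\,B^je_j^{1+1/\kappa}.
\]
Now \eqref{eq:indices}, \eqref{eq:cacc} and $e_{j+1}\le e_j\le1$ give
\[
e_{j+1}^{p^+}\le\int\varphi(F_{j+1})\le c\int\varphi(v_{j+1}\nabla\eta)\le c\,B^{jp^+}e_j^{(1+1/\kappa)p^-}.
\]
Thus $e_{j+1}\le cB^je_j^{1+\delta}$, with constants independent of $k_0$. For large $k_0$ it follows that $e_j\to0$. So $(u-k_0-1)_+$ is constant on $B_R$, and it vanishes on half of this ball. Hence $u\le k_0+1$ in $B_R$. The same argument applies to $-u$.
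\end{proof}

\subsection{Necessity}

In this subsection $p:=p^-$ and $q:=p^+$ are constants with $p<q$. Both counterexamples have the form
\begin{equation}\label{eq:model}
\varphi(x,t)=\tfrac1q\omega(x)t^q+\tfrac1pb(x)t^p,\qquad\omega\in A_q,\quad b\ge0,\quad\int_{\RR^n}\Big(\frac b\omega\Big)^{\frac q{q-p}}\omega\,dx<\infty .
\end{equation}
Such a function satisfies \eqref{eq:indices}. By H\"older's inequality, $\int b\abs f^p\le c\norm f_{L^q(\omega)}^p$. Hence $L^\varphi(\RR^n)=L^q(\omega)$ with equivalent norms, and $M$ is bounded on $L^\varphi(\RR^n)$. So the space does not see the coefficient $b$, although the minimizers do. Recall that $\abs{(x_1,\dots,x_d)}^\alpha$ belongs to $A_q(\RR^n)$ if $-d<\alpha<d(q-1)$.

The first example uses thin, highly conducting shells around a line. Unbounded solutions of degenerate linear equations with a singular line appear in \cite{FSS}.

\begin{proof}[Proof of necessity in Theorem~\ref{thm:question}(a)]
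Let $(n-2)q>(n-1)p$. Then $n\ge3$ and $\frac q{q-p}<n-1$. Choose $\gamma$ and $\alpha$ with
\[
\frac q{q-p}<\gamma<n-1,\qquad\gamma q<\alpha+n-1<(n-1)q .
\]
Write $x=(x',x_n)$, and let $\Omega=\{\abs{x'}<1,\ \abs{x_n}<1\}$ and $\rho_j=4^{-j}$. Define
\[
C_j=\Omega\cap\{2\rho_j<\abs{x'}<3\rho_j\},\qquad\omega=\abs{x'}^\alpha,\qquad b=\sum_{j\ge1}\rho_j^{\alpha-\gamma(q-p)}\one_{C_j}.
\]
Then $\omega\in A_q$. The integral in \eqref{eq:model} is at most $c\sum_j\rho_j^{\alpha+n-1-\gamma q}<\infty$.

Let $\chi_j\ge0$ be a Lipschitz function of $\abs{x'}$ that equals $1$ on $C_j$, vanishes unless $\rho_j<\abs{x'}<4\rho_j$, and satisfies $\abs{\nabla\chi_j}\le1/\rho_j$. Since $b\nabla\chi_j=0$,
\begin{equation}\label{eq:leak}
\int_\Omega\varphi(j\nabla\chi_j)\le c\,j^q\rho_j^{\alpha-q}\abs{C_j}\le c\,j^q\rho_j^{\alpha+n-1-q}.
\end{equation}
This is summable because $\gamma>1$. The series $u_0=\sum_jj\chi_j$ converges in $W^{1,1}(\Omega)$ because $n\ge3$, and it belongs to $W^{1,\varphi}(\Omega)$. The direct method in $W^{1,q}(\Omega,\omega)$ gives a minimizer $u$ of $\mathcal F$ in $u_0+W^{1,\varphi}_0(\Omega)$.

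Put $z_j=(j\chi_j-u)_+$. Since $0\le z_j\le(u_0-u)_+$, we have $z_j\in W^{1,\varphi}_0(\Omega)$. Comparing $u$ with $u+z_j$ gives
\[
\int_{\{z_j>0\}}\varphi(\nabla u)\le\int_\Omega\varphi(j\nabla\chi_j).
\]
On $C_j$ we have $\abs{\nabla z_j}=\abs{\nabla u}\one_{\{z_j>0\}}$. So \eqref{eq:leak} and the definition of $b$ imply
\[
\fint_{C_j}\abs{\nabla z_j}^p\le c\,j^q\rho_j^{\gamma(q-p)-q}\longrightarrow0 .
\]
As $z_j$ has zero trace on $x_n=\pm1$, integration in $x_n$ gives $\fint_{C_j}z_j\to0$. But $u\ge j-z_j$ on $C_j$. Hence, for each interval $I\subset(-1,1)$, the mean of $u$ over $C_j\cap\{x_n\in I\}$ tends to infinity. So $u$ is unbounded near every point of the axis $x'=0$.
\end{proof}

\begin{remark}
If $q^2<(n-1)(q-p)$, we can take $\alpha=0$. For instance, if $n\ge6$, there is an integrand $\frac12t^2+\frac1pb(x)t^p$ with $L^\varphi(\RR^n)=L^2(\RR^n)$ that has a minimizer which is not locally bounded.
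\end{remark}

The second example is explicit. It is built sector by sector, in the spirit of Piccinini and Spagnolo \cite{PS}.

\begin{proof}[Proof of necessity in Theorem~\ref{thm:question}(b)]
Let $(r,\vartheta)$ be polar coordinates in the $(x_1,x_2)$-plane, and let $\Omega=\{r<1\}\times(-1,1)^{n-2}$. Choose $\sigma\in(0,1)$ with $\sigma q(p-1)<q-p$. Put $m=\sqrt\sigma$ and $\zeta=m(\frac\pi3-\vartheta)$. On the first quadrant define
\begin{align*}
u&=1+r^\sigma\frac{\cos(m\vartheta)}{\cos(m\pi/6)},&\psi&=r\cot(m\pi/6)\sin(m\vartheta)&&\text{for }0\le\vartheta\le\tfrac\pi6,\\
u&=1+r^\sigma\frac{\sin\zeta}{\sin(m\pi/6)},&\psi&=r\cos\zeta&&\text{for }\tfrac\pi6\le\vartheta\le\tfrac\pi3,\\
u&=3-\frac{6\vartheta}\pi,&\psi&=r&&\text{for }\tfrac\pi3\le\vartheta\le\tfrac\pi2 .
\end{align*}
Extend $u$ to be odd in $x_1$ and even in $x_2$. Extend $\psi$ to be even in $x_1$ and odd in $x_2$. The pieces match on all rays, so $\psi$ is Lipschitz and $u$ is bounded and locally Lipschitz on $\{r>0\}$. Clearly $u$ has no continuous representative near $r=0$.

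The field $V=(\partial_2\psi,-\partial_1\psi,0,\dots,0)=r^{-1}\partial_\vartheta\psi\,e_r-\partial_r\psi\,e_\vartheta$ is bounded and divergence free. In the three sectors, both $V$ and $\nabla u$ are positive multiples of
\[
m\cos(m\vartheta)\,e_r-\sin(m\vartheta)\,e_\vartheta,\qquad m\sin\zeta\,e_r-\cos\zeta\,e_\vartheta,\qquad-e_\vartheta,
\]
respectively. Here we have used $\sigma=m^2$. By the symmetries, $V$ is a positive multiple of $\nabla u$ almost everywhere in $\Omega$. Moreover,
\[
c^{-1}\le\abs V\le c,\qquad c^{-1}r^{\sigma-1}\le\abs{\nabla u}\le c\,r^{-1}\qquad\text{in }\Omega .
\]
In particular $u\in W^{1,1}(\Omega)$.

Let $\omega=\epsilon_0r^{q-1}\in A_q$, with $\epsilon_0>0$ so small that $\omega\abs{\nabla u}^{q-1}\le\abs V$ in $\Omega$. Define
\[
b=\frac{\abs V-\omega\abs{\nabla u}^{q-1}}{\abs{\nabla u}^{p-1}}\,\one_\Omega .
\]
Then $0\le b\le c\,r^{(1-\sigma)(p-1)}$, and therefore
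\[
\int_{\RR^n}\Big(\frac b\omega\Big)^{\frac q{q-p}}\omega\,dx\le c\int_0^1r^{-\frac{\sigma q(p-1)}{q-p}}\,dr<\infty .
\]
So \eqref{eq:model} holds. By construction $\varphi'(x,\abs{\nabla u})\nabla u/\abs{\nabla u}=V$. Hence $\varphi(\nabla u)\le\abs V\abs{\nabla u}\in L^1(\Omega)$, and $u\in W^{1,\varphi}(\Omega)$. For $v\in W^{1,\varphi}(\Omega)$ with compact support, convexity gives
\[
\varphi(\nabla u+\nabla v)\ge\varphi(\nabla u)+V\cdot\nabla v,
\]
and $\int_\Omega V\cdot\nabla v=0$. Thus $u$ is a discontinuous local minimizer.
\end{proof}

\begin{thebibliography}{ADKO26}

\bibitem[ABD26]{ABD} D.~Adamadze, A.~Kh.~Balci and L.~Diening, \emph{Variable exponent regularity via Muckenhoupt condition}, arXiv:2608.12095.

\bibitem[ADKO26]{ADKO} D.~Adamadze, L.~Diening, T.~Kopaliani and J.~Ok, \emph{Double phase meets Muckenhoupt}, arXiv:2601.20736.

\bibitem[Alk97]{Alk} Yu.~A.~Alkhutov, \emph{The Harnack inequality and the H\"older property of solutions of nonlinear elliptic equations with a nonstandard growth condition}, Differ. Uravn. 33 (1997), 1651--1660.

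\bibitem[BS21]{BS} P.~Bella and M.~Sch\"affner, \emph{Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations}, Comm. Pure Appl. Math. 74 (2021), 453--477.

\bibitem[CF74]{CF} R.~R.~Coifman and C.~Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. 51 (1974), 241--250.

\bibitem[DiB89]{DiB} E.~DiBenedetto, \emph{Harnack estimates in certain function classes}, Atti Sem. Mat. Fis. Univ. Modena 37 (1989), 173--182.

\bibitem[Die05]{Die} L.~Diening, \emph{Maximal function on Musielak--Orlicz spaces and generalized Lebesgue spaces}, Bull. Sci. Math. 129 (2005), 657--700.

\bibitem[DHHR11]{DHHR} L.~Diening, P.~Harjulehto, P.~H\"ast\"o and M.~R\r{u}\v{z}i\v{c}ka, \emph{Lebesgue and Sobolev spaces with variable exponents}, Lecture Notes in Math. 2017, Springer, 2011.

\bibitem[DS14]{DS} L.~Diening and S.~Schwarzacher, \emph{Global gradient estimates for the $p(\cdot)$-Laplacian}, Nonlinear Anal. 106 (2014), 70--85.

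\bibitem[FKS82]{FKS} E.~B.~Fabes, C.~E.~Kenig and R.~P.~Serapioni, \emph{The local regularity of solutions of degenerate elliptic equations}, Comm. Partial Differential Equations 7 (1982), 77--116.

\bibitem[FZ99]{FZ} X.~Fan and D.~Zhao, \emph{A class of De Giorgi type and H\"older continuity}, Nonlinear Anal. 36 (1999), 295--318.

\bibitem[FSS98]{FSS} B.~Franchi, R.~Serapioni and F.~Serra Cassano, \emph{Irregular solutions of linear degenerate elliptic equations}, Potential Anal. 9 (1998), 201--216.

\bibitem[GT01]{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[Giu03]{Giu} E.~Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, 2003.

\bibitem[HHL19]{HHL} P.~Harjulehto, P.~H\"ast\"o and M.~Lee, \emph{H\"older continuity of $\omega$-minimizers of functionals with generalized Orlicz growth}, arXiv:1906.01866.

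\bibitem[HHT17]{HHT} P.~Harjulehto, P.~H\"ast\"o and O.~Toivanen, \emph{H\"older regularity of quasiminimizers under generalized growth conditions}, Calc. Var. Partial Differential Equations 56 (2017), Paper No.~22.

\bibitem[Hed72]{Hed} L.~I.~Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem[HL25]{HL} V.~Hietanen and M.~Lee, \emph{Self-improving property for certain degenerate functionals with generalized Orlicz growth}, arXiv:2511.20898.

\bibitem[HS21]{HS} J.~Hirsch and M.~Sch\"affner, \emph{Growth conditions and regularity, an optimal local boundedness result}, Commun. Contemp. Math. 23 (2021), Paper No.~2050029.

\bibitem[Ler05]{Ler} A.~K.~Lerner, \emph{Some remarks on the Hardy--Littlewood maximal function on variable $L^p$ spaces}, Math. Z. 251 (2005), 509--521.

\bibitem[Mod85]{Mod} G.~Modica, \emph{Quasiminimi di alcuni funzionali degeneri}, Ann. Mat. Pura Appl. 142 (1985), 121--143.

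\bibitem[NT26]{NT} T.-N.~Nguyen and M.-P.~Tran, \emph{Revisiting multi-phase variational problems: A Muckenhoupt weight approach}, arXiv:2606.25958.

\bibitem[PS72]{PS} L.~C.~Piccinini and S.~Spagnolo, \emph{On the H\"older continuity of solutions of second order elliptic equations in two variables}, Ann. Scuola Norm. Sup. Pisa 26 (1972), 391--402.

\bibitem[SY22]{SY} I.~Skrypnik and Y.~Yevgenieva, \emph{Harnack inequality for solutions of the $p(x)$-Laplace equation under the precise non-logarithmic Zhikov's conditions}, arXiv:2208.01970.

\bibitem[TN26]{TN} M.-P.~Tran and T.-N.~Nguyen, \emph{Harnack inequality for double-phase functionals with Muckenhoupt-type growth functions}, arXiv:2607.20855.

\bibitem[Zhi95]{Zhi} V.~V.~Zhikov, \emph{On Lavrentiev's phenomenon}, Russian J. Math. Phys. 3 (1995), 249--269.

\end{thebibliography}

\end{document}
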